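# Relaxing dynamics with hidden states: The optimal Second Law and the cost of kinetic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Markovian dynamics with detailed balance, the Second Law says that relaxation never increases the information-theoretic distance from equilibrium. We determine the best possible sharpening of this law for systems that are driven in finitely many steps and observed at finite resolution. The bound is the value of a linear program in which neither rates nor hidden states appear. It covers open systems and changing temperatures, and explicit models approach it arbitrarily closely. For a single relaxation it yields a closed-form improvement of the Shiraishi–Saito inequality. For $k$ stages in which only kinetic barriers are switched, the minimal entropy production decays as $k^{-1/2}$, whereas the Shiraishi–Saito inequality detects only a cost of order $k^{-1}$. We find the exact prefactor, which is a transport cost built from the Gaussian isoperimetric profile.

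## A. Introduction

Entropy production can be read as a loss of information. Altaner [1] established this reading for general open and driven systems. If $\rho$ is the microscopic distribution and $\rho^\star_\nu$ the equilibrium distribution at the current parameters $\nu$, his main result is

$$\dot S_{\rm irr}=-\partial_\tau D(\rho\,\|\,\rho^\star_\nu)\ge 0. \tag{1}$$

Here $D$ is the Kullback–Leibler divergence, and the derivative does not act on $\nu$. The inequality, called strong relaxation, holds for Markovian dynamics with detailed balance.

An experiment on such a system involves three kinds of quantities:

1. The protocol, which is controlled.
2. The populations of coarse-grained states, which are measured.
3. The microstates and their transition rates, which are hidden.

We ask for the largest lower bound on $S_{\rm irr}$ that follows from the first two, whatever the third may be.

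### 1. Information theory and the Second Law

The zero in Eq. (1) can be improved if the generator is constant in time. For a relaxation from $p$ to $q$, Shiraishi and Saito [2] proved

$$S_{\rm irr}\ge D(p\|q). \tag{2}$$

Alhambra and Woods [3] had obtained a corresponding inequality for quantum Davies maps. Later refinements include coherent evolution [4] or use kinetic information such as a logarithmic Sobolev constant [5].

For $k$ successive stages one can add up Eq. (2). The resulting sum also governs step equilibrations, and its minimum is of order $1/k$ [6, 7].

A separate line of work asks which transitions are possible at all. The answer is thermomajorization for general maps that preserve the equilibrium state [8], and a continuous version of it for Markovian processes [9]. A hidden memory bridges the gap between the two [10]. Minimizing entropy production over all hidden models has been studied for steady states [11, 12].

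### 2. Towards an optimal bound

We solve this minimization problem for relaxing dynamics under an arbitrary step protocol. Section B specifies the dynamics, and Section C introduces a description that contains no rates. Section D shows that both have the same minimal entropy production, which gives our main result, Eq. (11). Section E derives explicit bounds. Section F proves our second result, the square-root law (20) for kinetic control. Section G discusses related ideas and the limits of the results.

We set $k_{\rm B}=1$ and write $\varphi(u)=u\ln u$.

## B. Relaxing dynamics with hidden states

The observer distinguishes *mesostates* $i=1,\dots,N$. Each is a finite set $X_i$ of microstates, of unknown size. The protocol has $k$ stages. During stage $r$, which lasts a time $\tau_r>0$, all parameters are fixed. They may include temperature, chemical potentials and fields.

We assume that the equilibrium distributions and the initial distribution have the form

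$$\rho^\star_r(x)=\pi^{(r)}_i\,\omega(x),\qquad \rho_0(x)=p_i\,\omega(x),\qquad x\in X_i, \tag{3}$$

where $\pi_i^{(r)}>0$ and $\omega>0$ is normalized on each $X_i$. Thus the protocol changes only the equilibrium weights of whole mesostates, and each mesostate starts in internal equilibrium. This holds, for example, if energy and particle numbers depend only on $i$ and the system starts from some equilibrium state. If every $X_i$ is a single point, Eq. (3) is no restriction.

During stage $r$ the microstate jumps with rates $w_r(x\to y)$. The rates are irreducible and obey detailed balance, so $\rho_r^\star(x)w_r(x\to y)$ is symmetric in $x$ and $y$. The density $F=\rho/\rho_r^\star$ then evolves by $\dot F=L_rF$, where

$$(L_rF)(x)=\sum_y w_r(x\to y)\,[F(y)-F(x)].$$

A *model* is a choice of the sets $X_i$, the weights $\omega$ and the rates. Let $\rho_r$ be the distribution at the end of stage $r$. Its mesoscopic populations $p^{(r)}$ form the *data* $P=(p^{(1)},\dots,p^{(k)})$, and we put $p^{(0)}=p$. The evolution of the mesostates is generally not Markovian, and hidden memory may persist from one stage to the next.

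Integrating Eq. (1) gives

$$S_{\rm irr}=\sum_{r=1}^k\big[D(\rho_{r-1}\|\rho_r^\star)-D(\rho_r\|\rho^\star_r)\big]. \tag{4}$$

By Eq. (3), the sum telescopes to

$$S_{\rm irr}=A(P)-D(\rho_k\|\rho_k^\star),\qquad A(P)=D(p\|\pi^{(1)})+\sum_{r=2}^k\sum_i p_i^{(r-1)}\ln\frac{\pi_i^{(r-1)}}{\pi_i^{(r)}}. \tag{5}$$

## C. Level ensembles

We call a value of the ratio $\rho/\rho^\star$ a *level*. Switching the parameters rescales levels, while relaxation averages them. No level in any model therefore exceeds

$$K=\max_i\frac{p_i}{\pi_i^{(1)}}\ \prod_{r=2}^k\max_i\frac{\pi_i^{(r-1)}}{\pi_i^{(r)}}.$$

A level path is a point $m=(m_1,\dots,m_k)\in[0,K]^k$. In mesostate $i$, this path enters the successive stages at the levels

$$n_1=\frac{p_i}{\pi_i^{(1)}},\qquad n_r=m_{r-1}\frac{\pi_i^{(r-1)}}{\pi_i^{(r)}}\quad(r\ge2). \tag{6}$$

Given one probability measure $\mu_i$ on paths for each mesostate, define the averages

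$$\langle O\rangle_r=\sum_i\pi_i^{(r)}\int O(i,m)\,d\mu_i(m). \tag{7}$$

We call $(\mu_i)$ a *level ensemble* for the data $P$ if, for all $r$ and $i$,

$$\langle n_r\,|\,m_r\rangle_r=m_r, \tag{8a}$$

$$\pi_i^{(r)}\int m_r\,d\mu_i=p_i^{(r)}. \tag{8b}$$

The balance condition (8a) involves a conditional average. It says that everything which ends stage $r$ at a given level arrived with that level on average. It holds, in particular, if each stage equilibrates the blocks of some partition completely. We call this operation *pooling*.

The cost of an ensemble and the minimal cost are

$$C=\sum_{r=1}^k\langle\varphi(n_r)-\varphi(m_r)\rangle_r,\qquad \Sigma(P)=\min C. \tag{9}$$

We set $\Sigma(P)=\infty$ if no ensemble exists.

Condition (8a) is equivalent to $\langle(m_r-n_r)\psi(m_r)\rangle_r=0$ for all continuous $\psi$. Hence Eq. (9) is a linear program over a weakly compact set of measures. The minimum is attained, and $\Sigma$ is convex and lower semicontinuous, with a closed domain. Using Eqs. (6) and (8b), the cost telescopes just as in Eq. (5):

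$$C=A(P)-\langle\varphi(m_k)\rangle_k. \tag{10}$$

## D. The optimal Second Law

### 1. From dynamics to ensembles

Take any model. As in Refs. [2, 3], we split each stage into two halves. The matrix $Q_r=e^{\tau_rL_r/2}$ is stochastic, and $\rho_r^\star(x)Q_r(x,y)$ is symmetric. Put

$$F_r=\rho_{r-1}/\rho^\star_r,\qquad V_r=Q_rF_r .$$

Then $V_r$ is the density halfway through the stage, and $Q_rV_r=\rho_r/\rho_r^\star$.

To define $\mu_i$, draw $x\in X_i$ with probability $\omega(x)$. Given $x$, draw $y_1,\dots,y_k$ independently, with $y_r$ distributed as $Q_r(x,\cdot)$. Set $m_r=V_r(y_r)$.

Given $x$, the mean of $m_r$ is $\rho_r(x)/\rho_r^\star(x)$, which proves Eq. (8b). It also follows that, given $x$, the level $n_r$ has mean $F_r(x)$ and is independent of $y_r$. Under $\langle\cdot\rangle_r$ the pair $(x,y_r)$ has the symmetric distribution $\rho_r^\star(x)Q_r(x,y)$. Therefore

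$$\langle n_r\,|\,y_r\rangle_r=\sum_xQ_r(y_r,x)F_r(x)=m_r,$$

which implies Eq. (8a).

Finally, $y_k$ has distribution $\rho_k^\star$ under $\langle\cdot\rangle_k$. So $\langle\varphi(m_k)\rangle_k$ is the divergence from equilibrium halfway through the last stage. By Eqs. (5) and (10), $C$ is exactly the entropy produced up to that time. Equation (1) then gives $C\le S_{\rm irr}$.

### 2. From ensembles to dynamics

Conversely, take any level ensemble. Divide $[0,K]$ into finitely many intervals of length at most $\delta$, and let $b_r$ be the interval containing $m_r$. The microstates of our model are the tuples $x=(i,b_1,\dots,b_k)$ of positive $\mu_i$-probability, and $\omega(x)$ is that probability.

Let $E_r$ average a density, with weights $\rho_r^\star$, over the microstates that share $b_r$. Let $\Pi_r$ average over all microstates. The generator

$$L_r=\lambda(E_r-1)+\lambda^{-1}(\Pi_r-1)$$

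is irreducible and obeys detailed balance. The two projections commute, so $e^{\tau_rL_r}\to E_r$ as $\lambda\to\infty$.

In this limit the levels of the model obey $\tilde m_r=\langle\tilde n_r|b_r\rangle_r$, with $\tilde n_r$ defined as in Eq. (6). On the other hand, Eq. (8a) gives $\langle n_r|b_r\rangle_r=\langle m_r|b_r\rangle_r$, which is within $\delta$ of $m_r$. Induction on $r$ yields $|\tilde m_r-m_r|=O(\delta)$ uniformly.

Letting first $\lambda\to\infty$ and then $\delta\to0$, the data of the model tend to $P$. By Eqs. (5) and (10), its entropy production tends to $C$.

### 3. The bound and its variational form

The two constructions prove our main result. *Every model obeys*

$$S_{\rm irr}\ge\Sigma(P). \tag{11}$$

*Whenever $\Sigma(P)<\infty$, there are models whose data converge to $P$ and whose entropy production converges to $\Sigma(P)$.*

Consequently, every lower semicontinuous bound that depends only on $p$, the equilibrium weights $\pi^{(r)}$ and $P$ is at most $\Sigma$. Moreover, $P$ is a limit of possible data if and only if $\Sigma(P)$ is finite.

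To obtain individual inequalities, impose Eqs. (8) with continuous functions $\psi_r$ and numbers $h_i^{(r)}$ as Lagrange multipliers. The Lagrangian is affine and continuous in the measures and in the multipliers, and the measures range over a compact convex set. Sion's minimax theorem [13] thus allows us to exchange minimum and supremum. The minimum over $\mu_i$ is attained at a single path, so

$$\Sigma(P)=\sup_{\psi,h}\sum_i\Big\{\sum_rh_i^{(r)}p_i^{(r)}+\min_{m\in[0,K]^k}\sum_r\pi_i^{(r)}\Big[\varphi(n_r)-\varphi(m_r)+(m_r-n_r)\psi_r(m_r)-h_i^{(r)}m_r\Big]\Big\}. \tag{12}$$

Each choice of $(\psi,h)$ gives a valid bound, which is evaluated by a one-dimensional recursion for each mesostate. Together these bounds are complete.

If only some populations are measured, we impose Eq. (8b) only for those and set the other $h_i^{(r)}$ to zero. The proofs are unchanged.

## E. Derived concepts

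### 1. Earlier inequalities and work

By Eq. (8a), the $r$th term of the cost equals $\langle n_r\ln(n_r/m_r)\rangle_r$. The log-sum inequality within each mesostate gives

$$S_{\rm irr}\ge\Sigma(P)\ge\sum_{r=1}^kD(p^{(r-1)}\|p^{(r)})\ge0. \tag{13}$$

Thus Eq. (11) contains both Eq. (2) and the integrated form of Eq. (1). For an isothermal process, the work balance of Ref. [1] reads $W=\Delta\mathcal F+S_{\rm irr}/\beta$, where $\mathcal F$ is the microscopic nonequilibrium free energy. The optimal work inequality is therefore

$$W\ge\Delta\mathcal F+\Sigma(P)/\beta. \tag{14}$$

### 2. A single relaxation

Let $k=1$, with equilibrium distribution $\pi$ and final distribution $q$. Write $f_i=p_i/\pi_i$ and $g_i=q_i/\pi_i$. Equations (8) become $\langle f|m\rangle=m$ and $\langle m|i\rangle=g_i$.

Suppose $f_{\min}=\min_if_i>0$. Then $m\ge f_{\min}$, $\langle f/m\rangle=1$, and

$$C=D(p\|q)+\langle f\ln(g/m)\rangle. \tag{15}$$

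The function $-\ln m-f_{\min}/(2m)$ is convex for $m\ge f_{\min}$. Jensen's inequality at fixed $i$ therefore gives

$$\langle f\ln(g/m)\rangle\ge\tfrac12 f_{\min}\big\langle f\,(m^{-1}-g^{-1})\big\rangle .$$

Since $\langle f/m\rangle=1$, we find

$$S_{\rm irr}\ge\Sigma\ge D(p\|q)+\frac{f_{\min}}2\Big(1-\sum_i\pi_i\frac{p_i}{q_i}\Big). \tag{16}$$

The last bracket equals $\langle f(m-g)^2/(mg^2)\rangle$ and is nonnegative. It vanishes only if $m=g$, which means that $q$ arises from $p$ by pooling whole mesostates. Such complete local equilibration is known to saturate Eq. (2) [2]. In every other case Eq. (16) is strictly stronger.

The gain is largest at short times. For a fixed model with $p\neq\pi$, $D(p\|q)$ is of order $\tau^2$, while the bracket in Eq. (16) is

$$\frac\tau2\sum_{x,y}\rho^\star(x)\,w(x\to y)\,\frac{[f(x)-f(y)]^2}{f(x)f(y)}+O(\tau^2).$$

Equation (16) is also asymptotically optimal near equilibrium. If $|f_i-1|\le\epsilon$, both $C$ and the right-hand side of Eq. (16) equal

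$$\tfrac12\big[\langle(f-g)^2\rangle+\langle(m-g)^2\rangle\big]\,[1+O(\epsilon)].$$

### 3. Two mesostates

For $k=1$, $N=2$ and $f_1>f_2$, the program can be solved exactly. The data fix $\langle m\rangle=1$ and $\langle m^2\rangle=\langle fg\rangle$. The conditions $\langle m^2\rangle\ge1$ and $m\le f_1$ force $1\le g_1\le f_1$.

Let $R$ be the quadratic polynomial that agrees with $\varphi$ at $f_2$, and to first order at $g_1$. Since $\varphi'''<0$, we have $\varphi\le R$ on $[f_2,\infty)$. As $\langle R(m)\rangle$ is fixed by the data, an ensemble with only the levels $f_2$ and $g_1$ is optimal.

Such an ensemble exists: pool all of mesostate 1 with equilibrium weight $(p_1-q_1)/(g_1-f_2)\le\pi_2$ from mesostate 2. Its cost is

$$\Sigma=p_1\ln\frac{p_1}{q_1}-(p_1-q_1)\,\frac{f_2\ln(g_1/f_2)}{g_1-f_2}. \tag{17}$$

## F. Kinetic control

We now keep the equilibrium distribution $\pi$ fixed and let the protocol switch only the rates, as when barriers are raised and lowered. Let $\Sigma_k(q)$ be the minimal cost of going from $p\ne\pi$ to $q$ in $k$ stages, with intermediate populations unconstrained. Put $m_0=f_i=p_i/\pi_i$. Then

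$$\langle m_{r-1}|m_r\rangle=m_r,\qquad C=\langle\varphi(m_0)-\varphi(m_k)\rangle .$$

### 1. The square-root law

Let $u_1<\dots<u_n$ be the distinct values of $f$. We call $[u_j,u_{j+1}]$ a *gap* and denote its width by $\Delta_j$. Let $\gamma$ and $\mathcal N$ be the standard normal density and distribution function. The Gaussian isoperimetric profile $\mathcal I=\gamma\circ\mathcal N^{-1}$ satisfies $\mathcal I''=-1/\mathcal I$. Define

$$\kappa_j=\Delta_j^2\int_0^1\frac{\mathcal I(x)}{u_j+\Delta_jx}\,dx,\qquad H(u_j)=\sum_{l<j}\kappa_l. \tag{18}$$

A *plan* for $q$ is a nonnegative matrix $J$ whose row and column sums are $\pi$ and which satisfies $\sum_lJ_{il}f_l=q_i$. The distributions that have a plan form the thermomajorization polytope $\mathcal T$ of $p$ [8]. Set

$$\Lambda(q)=\min_J\sum_{i,l}J_{il}\,|H(f_i)-H(f_l)|. \tag{19}$$

This function is convex, and it is positive unless $q=p$. Our second result is that, *for every $q$ in the relative interior of $\mathcal T$,*

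$$\lim_{k\to\infty}\sqrt k\;\Sigma_k(q)=\Lambda(q). \tag{20}$$

*The lower bound $\liminf_k\sqrt k\,\Sigma_k(q)\ge\Lambda(q)$ holds on all of $\mathcal T$.*

For comparison, let $p$ and $q$ be positive. Along the straight line between them, the sum of divergences in Eq. (13) is $O(1/k)$. Given the endpoints, Eq. (2) therefore underestimates the unavoidable entropy production by a factor of order $\sqrt k$.

If $f$ takes only two values, every plan has the same cost, and $\Lambda=(\kappa_1/\Delta_1)\|q-p\|_1$. In particular, let the system start in equilibrium restricted to a subset of mesostates, like a bit with a known value. Then $u_1=0$ and

$$\Sigma_k(q)\sim\frac{\|q-p\|_1}{\sqrt k}\int_{-\infty}^\infty\frac{\gamma(z)^2}{\mathcal N(z)}\,dz. \tag{21}$$

### 2. The lower bound

We compare the cost with a family of convex functions that decreases from stage to stage.

**Test functions.** Inside a gap $[u,u+\Delta]$ write $m=u+\Delta\mathcal N(z)$. With a standard normal variable $\xi$ and $0<t\le1$, define

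$$\Phi_t(m)=\mathbb E\,\varphi\Big(u+\Delta\,\mathcal N\Big(\frac{z+\sqrt{1-t}\,\xi}{\sqrt t}\Big)\Big). \tag{22}$$

The argument of $\varphi$ has mean $m$. Hence $\Phi_t\ge\varphi$ and $\Phi_1=\varphi$, and $\Phi_t$ extends continuously with $\Phi_t(u_j)=\varphi(u_j)$.

Put $Y=\sqrt t\,z+\sqrt{1-t}\,\xi$. Differentiating Eq. (22) and completing the square in the Gaussian integral gives $\Phi_t'(m)=\mathbb E\,\varphi'(u+\Delta\mathcal N(Y))$. The heat equation for Gaussian averages gives $\partial_t\Phi_t=-(\partial_z^2+z\partial_z)\Phi_t/(2t)$. In terms of $m$, these imply

$$\Phi_t''=\frac{\sqrt t}{\gamma(z)}\,\mathbb E\big[\varphi''(u+\Delta\mathcal N(Y))\,\gamma(Y)\big]>0,\qquad\partial_t\Phi_t=-\frac{\Delta^2\gamma(z)^2}{2t}\,\Phi_t''<0. \tag{23}$$

So $\Phi_t$ is convex in each gap. It touches $\varphi$ from above at every $u_j$, and is therefore convex on all of $[u_1,u_n]$.

If $z$ is standard normal, so is $Y$. Equation (23) then shows that $v_t=(2\Phi_t''\,|\partial_t\Phi_t|)^{1/2}$ satisfies

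$$\int_{u_j}^{u_{j+1}}v_t(m)\,dm=\kappa_j\qquad\text{for every }t. \tag{24}$$

Fix $0<\epsilon<1$. Choose a continuous cutoff $0\le\chi\le1$ that vanishes near every $u_j$. By Dini's theorem we can arrange that $\chi v_t$ has integral at least $(1-\epsilon)\kappa_j$ over gap $j$, for all $t\in[\epsilon,1]$. In each gap, multiply $\chi v_t$ by a factor that makes this integral exactly $(1-\epsilon)\kappa_j$.

Let $H_t$ be the primitive of the resulting function, with $H_t(u_1)=0$. Then $0\le H_t'\le\chi v_t$. Moreover, $H_t$ is Lipschitz in $t$ and equals $(1-\epsilon)H(u_j)$ near each $u_j$.

**A single stage.** Put $t_r=\epsilon+(1-\epsilon)r/k$, and define

$$B_r(a,m)=\Phi_{t_{r-1}}(a)-\Phi_{t_{r-1}}(m)-\Phi'_{t_{r-1}}(m)(a-m)\ge0 .$$

At an interior point $u_j$ we use any supporting slope. If $m_r$ equals $u_1$ or $u_n$, balance forces $m_{r-1}=m_r$, and we set $B_r=0$. We claim that for all large $k$, uniformly in $r$, $a$ and $m$,

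$$\Phi_{t_{r-1}}(m)-\Phi_{t_r}(m)+B_r(a,m)\ge\frac{1-\epsilon}{\sqrt k}\,|H_{t_r}(a)-H_{t_r}(m)|. \tag{25}$$

The left side is nonnegative, so we may assume that the segment between $a$ and $m$ meets the support of $\chi$. Take $\eta>0$ so small that the closed $\eta$-neighbourhood of this support contains no $u_j$. On that neighbourhood, for $t\in[\epsilon,1]$, the functions $\Phi_t''$ and $|\partial_t\Phi_t|$ are uniformly continuous and bounded away from zero.

Suppose first that $|a-m|\le\eta$. Up to a relative error that is arbitrarily small for small $\eta$ and large $k$, the left side of Eq. (25) equals

$$\frac{1-\epsilon}{k}|\partial_t\Phi_t|+\frac12\Phi_t''\,(a-m)^2\ \ge\ \sqrt{\frac{1-\epsilon}{k}}\;v_t\,|a-m| ,$$

evaluated at $t=t_r$ and $m$. To the same accuracy, $|H_t(a)-H_t(m)|\le v_t|a-m|$. Since $\sqrt{1-\epsilon}>1-\epsilon$, the errors are absorbed for a suitable fixed $\eta$.

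If instead $|a-m|>\eta$, the segment contains an interval of length $\eta/2$ inside the neighbourhood. Then $B_r\ge\eta^2\min\Phi_t''/8$, with the minimum taken over the neighbourhood and over $t$. The right side of Eq. (25) is $O(k^{-1/2})$, so the claim follows.

**Summing over stages.** Set $a=m_{r-1}$ and $m=m_r$ in Eq. (25) and average. By balance, the linear term of $B_r$ drops out. The left sides then add up to $\langle\Phi_\epsilon(m_0)-\Phi_1(m_k)\rangle=C$. The triangle inequality gives

$$\frac{\sqrt k\,C}{1-\epsilon}\ge\big\langle|H_1(m_k)-H_\epsilon(m_0)|\big\rangle-\sum_r\big\langle|H_{t_r}(m_{r-1})-H_{t_{r-1}}(m_{r-1})|\big\rangle. \tag{26}$$

Let $\bar\varphi$ be the piecewise linear interpolation of $\varphi$ at the $u_j$, and let $\Gamma=\bar\varphi-\varphi$. This function is positive inside the gaps, so $|H_t-H_{t'}|\le c_\epsilon|t-t'|\,\Gamma$ for some constant $c_\epsilon$.

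Jensen's inequality gives $\langle\bar\varphi(m_r)\rangle\le\langle\varphi(m_0)\rangle$ and $\langle\varphi(m_r)\rangle\ge\langle\varphi(m_k)\rangle$. Hence $\langle\Gamma(m_r)\rangle\le C$, and the last sum in Eq. (26) is at most $c_\epsilon C$.

**The limit.** Consider optimal ensembles along any subsequence on which $\sqrt k\,C$ stays bounded, so that $C\to0$. Pass to a further subsequence on which the distribution of $(i,m_k)$ converges to that of some pair $(i,m_\infty)$. We have

$$C=\int\varphi''(s)\,\big\langle(m_0-s)_+-(m_k-s)_+\big\rangle\,ds,$$

and the integrand is nonnegative by Jensen's inequality. Hence $m_\infty$ has the same distribution as $m_0$.

The joint distribution of $(i,m_\infty)$ is therefore a plan for $q$, where ties between equal values $f_l$ are split in proportion to $\pi_l$. The first term on the right of Eq. (26) tends to a limit of at least $(1-\epsilon)\Lambda(q)$. Thus $\liminf\sqrt k\,\Sigma_k\ge(1-\epsilon)^2\Lambda(q)$, and $\epsilon$ was arbitrary.

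### 3. Counterflow attains the bound

**One exchanger.** Consider a gap $[u,u+\Delta]$. Place hidden states of equal equilibrium weight $\alpha$, which we call *slots*, at the positions $y\in\mathbb Z$. Their initial level is $u+\Delta$ for $y\le0$ and $u$ for $y\ge1$.

In stage $r$, pool the pairs $(y,y+1)$ with $y\equiv r-1\pmod 2$. Then interchange the two position labels within each pair, which is only bookkeeping. Half of the slots thereby move steadily from the high level to the low level, and the other half move the opposite way.

By induction, the pair $(y,y+1)$ has the level

$$u+\Delta\,{\rm Prob}(R_r<-y) \tag{27}$$

after stage $r$, where $R_r$ is a simple random walk with $r$ steps. Denote the resulting level at position $y$ by $\ell_r(y)$.

We keep only the window $-d<y\le d$, with $d=\lceil k^{2/3}\rceil$. In every second stage the two end slots have no partner. They then leave and are replaced by one incoming slot at each end. By Hoeffding's inequality [14], the levels (27) at the ends stay within $\zeta=\Delta e^{-(d-1)^2/2k}$ of $u+\Delta$ and $u$.

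**Implementing a plan.** Let $J$ be an optimal plan for $q\in\mathcal T$. Replace it by $(1-\epsilon)J+\epsilon\,{\rm diag}(\pi)$, so that every mesostate keeps a reserve of unused weight.

The off-diagonal part of this matrix has equal row and column sums, so it is a sum of directed cycles. Consider a cycle of weight $c$. For each edge $i\to l$, cut weight $c$ out of mesostate $i$ and divide it into slots of weight $\alpha=c/\lceil k/2\rceil$. These slots are to be carried from level $f_i$ to level $f_l$.

The cycle crosses each gap equally often in both directions. Pair each downward crossing with an upward one, and give each pair an exchanger. Feed the slots of an edge into the first exchanger on its way, and feed the output of each exchanger into the next one on that edge.

All exchangers run simultaneously. They are filled initially from the reserve, which requires a total weight $O(d/k)\to0$. A slot crosses a window in $O(d)$ stages, so all but $O(d)$ slots of each edge arrive.

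**Errors and cost.** Assign a nominal level to each slot: the value $\ell_r(y)$ inside a window, and the appropriate $u_j$ outside. Nominal levels obey the pooling rule up to an error $2\zeta$ per stage, where $\zeta$ is taken for the widest gap. Averaging does not enlarge errors, so the true levels are within $2k\zeta$ of the nominal ones. This is smaller than any power of $1/k$. The final distribution therefore converges to $(1-\epsilon)q+\epsilon p$.

Each replacement takes in and releases one slot at each of the two boundary levels. The distribution of nominal levels thus changes only inside the windows. There the mean level is conserved, because $\ell_k(y)+\ell_k(1-y)=2u+\Delta$. Up to negligible errors, an exchanger on gap $j$ costs

$$\alpha\sum_y\Gamma(\ell_k(y))\sim\alpha\sqrt k\int_{-\infty}^{\infty}\Gamma\big(u_j+\Delta_j\mathcal N(z)\big)\,dz=\alpha\sqrt k\,\kappa_j\sim\frac{2c\,\kappa_j}{\sqrt k}. \tag{28}$$

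The first step uses the central limit theorem, with Hoeffding's inequality providing domination. The second follows by substituting $x=\mathcal N(z)$ and integrating by parts twice, using $1/\mathcal I=-\mathcal I''$ and $\Gamma''=-\varphi''$.

Each exchanger serves two crossings of weight $c$. The total cost is therefore $[(1-\epsilon)\Lambda(q)+o(1)]/\sqrt k$. Letting $\epsilon\to0$ slowly, we obtain $q_k\to q$ with $\limsup\sqrt k\,\Sigma_k(q_k)\le\Lambda(q)$. Each $q_k$ lies in $\mathcal T$, since a product of poolings is a stochastic matrix that preserves the equilibrium weights.

**Reaching $q$ exactly.** Let $q$ lie in the relative interior of $\mathcal T$. Surround it by a small simplex in $\mathcal T$ of the same dimension as $\mathcal T$, and apply the construction to each vertex. For large $k$, the points obtained still contain $q$ in their convex hull. By convexity of $\Sigma_k$, the limit superior of $\sqrt k\,\Sigma_k(q)$ is at most the largest value of $\Lambda$ at a vertex. The convex function $\Lambda$ is continuous at $q$, so shrinking the simplex completes the proof of Eq. (20).

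## G. Discussion

### 1. On pooling and information

The reduction in Section D rests on time reversal. Under detailed balance, the second half of a stage is the Bayesian inverse of the first, as used in Refs. [2, 3]. We have shown that the balance condition (8a) captures everything this symmetry implies for the measured populations and the minimal entropy production, even when memory persists between stages.

For a single stage, conditions (8) also occur in the economics of information disclosure [15]. Doval and Smolin [16] described the corresponding feasible set through completely positive matrices. The new elements here are the equivalence with relaxing dynamics, the extension to driving, and the optimization of entropy production.

The counterflow construction is also known. Mishchenko and Pshenichka [17] used it to exchange the temperatures of two bodies, and Czartowski, de Oliveira Junior and Korzekwa [10] used it to simulate swaps with a memory. Its error decays as the inverse square root of the number of parts. Fritz and Rivera [18] found optimal strategies for finitely many parts and unlimited steps.

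Equation (20) concerns the opposite constraint, with finitely many stages and unlimited hidden states. Its lower bound covers all kinetics with detailed balance, and its constant is exact. Combining the Gaussian profile with Ornstein–Uhlenbeck averaging, as in Eq. (23), is an idea familiar from Bakry and Ledoux [19].

### 2. Outlook and conclusion

For step protocols we have replaced the Second Law by the strongest inequality that the controlled and measured quantities support. It improves the Shiraishi–Saito bound for a single relaxation, and it changes the exponent of the known bound for kinetic control.

The optimality statement allows arbitrarily many hidden states and arbitrarily fast rates. If either is restricted, Eq. (11) remains valid, but stronger bounds may exist. We have not treated continuously varying protocols, variables that are odd under time reversal, or quantum coherence. On the boundary of $\mathcal T$ we have proved only the lower bound in Eq. (20).

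## References

[1] B. Altaner, *Nonequilibrium thermodynamics and information theory: Basic concepts and relaxing dynamics*, J. Phys. A **50**, 454001 (2017).

[2] N. Shiraishi and K. Saito, Phys. Rev. Lett. **123**, 110603 (2019); arXiv:1902.04857.

[3] Á. M. Alhambra and M. P. Woods, Phys. Rev. A **96**, 022118 (2017); arXiv:1609.07496.

[4] T. Van Vu and Y. Hasegawa, Phys. Rev. Lett. **127**, 190601 (2021); arXiv:2102.07348.

[5] R. Bao, C. Du, Z. Cao and Z. Hou, arXiv:2303.06428.

[6] J. Nulton, P. Salamon, B. Andresen and Q. Anmin, J. Chem. Phys. **83**, 334 (1985).

[7] B. Ansbacher, H. Hartle, A. Yadav, J. Korbel and D. H. Wolpert, arXiv:2608.25207.

[8] E. Ruch, R. Schranner and T. H. Seligman, J. Chem. Phys. **69**, 386 (1978); M. Horodecki and J. Oppenheim, Nat. Commun. **4**, 2059 (2013).

[9] M. Lostaglio and K. Korzekwa, Phys. Rev. A **106**, 012426 (2022); arXiv:2111.12130.

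[10] J. Czartowski, A. de Oliveira Junior and K. Korzekwa, PRX Quantum **4**, 040304 (2023); arXiv:2303.12840.

[11] D. J. Skinner and J. Dunkel, Proc. Natl. Acad. Sci. USA **118**, e2024300118 (2021); arXiv:2011.08765.

[12] J. Ehrich, J. Stat. Mech. (2021) 083214; arXiv:2105.08803.

[13] M. Sion, Pacific J. Math. **8**, 171 (1958).

[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[15] L. Rayo and I. Segal, J. Polit. Econ. **118**, 949 (2010).

[16] L. Doval and A. Smolin, *Persuasion and Welfare*, arXiv:2109.03061.

[17] E. G. Mishchenko and P. F. Pshenichka, Am. J. Phys. **85**, 23 (2017); arXiv:1702.08845.

[18] T. Fritz and N. Rivera, *Dynamics from iterated averaging*, arXiv:2508.21416.

[19] D. Bakry and M. Ledoux, Invent. Math. **123**, 259 (1996).
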